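# FANO SCHEMES AND PAIRS OF PLANES

Claude

*Autonomous unpublished manuscript*

The $r$-planes lying on a subscheme $X$ of projective space form a closed subscheme $F_r(X)$ of the Grassmannian, called the Fano scheme of $X$. The basic theorem on these schemes is the first main result of Debarre and Manivel ([DM], th. 2.1), which came after many partial results ([Pr], [BVV], [HL], [B], [K]). It says that in any characteristic, and with a correction for quadrics, *$F_r(X)$ is nonempty when its expected dimension $\delta$ is nonnegative, is then smooth of dimension $\delta$ for general $X$, and is connected when $\delta>0$.* This note gives a simpler proof.

Notation is fixed in §1 and the theorem is proved in §2. The point is that *nonemptiness and connectedness both follow from counting the parameters of a pair of $r$-planes on $X$.* The only tools needed for this are the theorem on dimensions of fibres, Krull's principal ideal theorem and Stein factorization. In characteristic zero the count proves smoothness too, through generic smoothness, and no tangent map is computed. One more short lemma covers all characteristics.

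In §3 the same count gives the second main result of [DM], *the Lefschetz theorem for $F_r(X)$*, in the integral form due to Diamond [Di]. That section shortens Diamond's argument and is not needed for §2.

## 1. Notation

The field $k$ is algebraically closed, of any characteristic. Fix a vector space $V$ of dimension $n+1$, an integer $r$ with $0\le r\le n$, and a sequence $\mathbf d=(d_1,\dots,d_s)$ of integers $\ge1$. Let $G$ be the Grassmannian of $(r+1)$-dimensional subspaces of $V$. Its dimension is $\gamma=(r+1)(n-r)$.

If $U\subset V$ has dimension $h$, the space $\operatorname{Sym}^{\mathbf d}U^*=\bigoplus_i\operatorname{Sym}^{d_i}U^*$ has dimension
$$e_h=\sum_{i=1}^s\binom{d_i+h-1}{d_i}.$$
Thus $e_0=0$ and $e_1=s$. Put
$$e=e_{r+1},\qquad \delta=\gamma-e,\qquad \delta_-=\min\{\delta,\ n-2r-s\}.$$

Let $A=\operatorname{Sym}^{\mathbf d}V^*$ and $N=\dim A$. The elements of $A$ that vanish on $U$ form the subspace
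$$A_U=U^\perp\cdot\operatorname{Sym}^{\mathbf d-1}V^*,$$
of codimension $e_h$. Here $\mathbf d-1=(d_1-1,\dots,d_s-1)$.

An element $f=(f_1,\dots,f_s)$ of $A$ defines a subscheme $X_f$ of $\mathbf P^n=\mathbf PV$. Its Fano scheme $F_r(X_f)$ is the zero scheme of the section $W\mapsto f|_W$ of a vector bundle of rank $e$ on $G$. The word *general* refers to a dense open subset of $A$.

## 2. Existence, connectedness and smoothness

Earlier proofs study the differential of the projection from the incidence variety to the space of equations. Borcea [B], in characteristic zero, exhibits a nonzero minor and uses Bott's theorem. Debarre and Manivel, following [BVV] and [K], bound the codimension of the locus where the differential is not surjective, by estimating the dimensions of a family of determinantal loci. They then deduce connectedness from purity of the branch locus and the simple connectedness of projective space. Over $\mathbf C$, nonemptiness and connectedness also follow from [Di], which uses apolarity and cohomological vanishing on affine varieties. None of these steps occurs in this section.

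The count that replaces them, Lemma 2.2, is known. It appears in [BCFS] (Step 3), to prove uniqueness of the plane when $\delta<0$. It also appears in [HK] (§4), where the theorem below is assumed and monodromy is studied for $\delta=0$. Passing to a fibre square is the geometric form of the second moment method, familiar from Bertini's irreducibility theorem ([J], [PS]); compare also [CXY] for the existence problem for alternating multilinear maps. What I have not seen elsewhere is that this count proves the existence and connectedness statements themselves. The concavity in Lemma 2.3, the treatment of the quadric in (2.4) and the idea behind Lemma 2.7 come from [DM], and are proved here in full.

**Theorem 2.1** ([DM]).— *Let $X=X_f$, with $f\in A$.*

a) *If $\delta_-<0$ and the $d_i$ are not all $1$, then $F_r(X)$ is empty for general $f$.*

b) *If $\delta_-\ge0$, then $F_r(X)$ is nonempty for every $f$, and smooth of dimension $\delta$ for general $f$.*

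c) *If $\delta_->0$, then $F_r(X)$ is connected for every $f$.*

The proviso in a) is implicit in [DM]. It is necessary, since a line in $\mathbf P^2$ has $\delta_-=-1$ for $r=1$.

Introduce the incidence variety and its fibre square:
$$I=\{(f,W)\in A\times G\mid f\in A_W\},$$
$$J=I\times_AI=\{(f,W,W')\in A\times G\times G\mid f\in A_W\cap A_{W'}\}.$$
Being a vector bundle over $G$, the variety $I$ is smooth and irreducible, of dimension $N+\delta$. The projection $p:I\to A$ is projective, and its fibre over $f$ is $F_r(X_f)$.

For $0\le h\le r+1$, let $\Sigma_h\subset G\times G$ and $J_h\subset J$ be the loci where $\dim(W\cap W')=h$. Set
$$\varphi(h)=h(n-2r-1+h)-e_h,$$
so that $\varphi(0)=0$, $\varphi(1)=n-2r-s$ and $\varphi(r+1)=\delta$.

**Lemma 2.2.**— *If $\Sigma_h$ is nonempty, then*
$$\dim\Sigma_h=2\gamma-e_h-\varphi(h)\qquad\text{and}\qquad\dim J_h=N+2\delta-\varphi(h).$$

Choosing $W$, then $U=W\cap W'$ in $W$, then $W'/U$ in $V/U$, gives
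$$\dim\Sigma_h=\gamma+h(r+1-h)+(r+1-h)(n-r)=2\gamma-h(n-2r-1+h).$$
Since $W^\perp+W'^\perp=U^\perp$, we have $A_W+A_{W'}=A_U$. The fibres $A_W\cap A_{W'}$ of $J_h\to\Sigma_h$ therefore have dimension $N-2e+e_h$. ∎

**Lemma 2.3.**— *If $\delta_-\ge0$, then $\varphi(h)\ge\delta_-$ for $1\le h\le r+1$. If $\delta_-<0\le\delta$, then $\sum(d_i-1)\le1$.*

For $h\ge1$, Pascal's rule gives
$$\varphi(h+1)-2\varphi(h)+\varphi(h-1)=2-\sum_i\binom{d_i+h-2}{h}.$$
The $i$-th binomial coefficient is $0$ if $d_i=1$, is $1$ if $d_i=2$, and is at least $2$ otherwise.

If $\sum(d_i-1)\ge2$, the sequence $\varphi$ is thus concave. Its minimum on $\{1,\dots,r+1\}$ is attained at an endpoint, so equals $\delta_-$. Moreover $\delta\le(r+1)\varphi(1)$, so $\delta\ge0$ implies $\delta_-\ge0$.

Otherwise $\varphi$ is convex, and $\varphi(h)\ge h\varphi(1)\ge\delta_-$ whenever $\delta_-\ge0$. ∎

**(2.4)** *Emptiness.* Assume the hypotheses of a). If $\delta<0$, then $\dim I<N$ and $p$ is not dominant.

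If $\delta\ge0$, Lemma 2.3 shows that one equation is quadratic and the others are linear. A general $X$, if nonempty, is then a smooth quadric in $\mathbf P^m$, where $m=n-s+1\le2r$. But a quadric containing the $r$-plane $x_{r+1}=\dots=x_m=0$ has an equation $\sum_{j>r}x_jg_j$. The $m-r\le r$ linear forms $g_j$ have a common zero on the plane, and the quadric is singular there. This proves a).

**(2.5)** *Existence.* Assume $\delta_-\ge0$. Lemmas 2.2 and 2.3 give $\dim J\le N+2\delta$.

Let $c$ be the codimension in $A$ of the closed set $p(I)$. Every nonempty fibre of $p$ has dimension at least $\delta+c$. The fibre of the first projection $J\to I$ over $(f,W)$ is the nonempty fibre $p^{-1}(f)$. Hence
$$N+2\delta\ \ge\ \dim J\ \ge\ (N+\delta)+(\delta+c).$$
So $c=0$, and every $X_f$ contains an $r$-plane.

**(2.6)** *Connectedness.* Assume $\delta_->0$. Locally, $J$ is defined by $2e$ equations in $A\times G\times G$, so each of its components has dimension at least $N+2\delta$. By Lemmas 2.2 and 2.3, the $J_h$ with $h\ge1$ have smaller dimension. Thus $J_0$ is dense in $J$. It is a vector bundle over the open subset $\Sigma_0$ of $G\times G$, so *$J$ is irreducible*.

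Take the Stein factorization $I\to T\to A$ of $p$: the first map is surjective with connected fibres, and the second is finite ([H], III.11.5). The space $T\times_AT$ is the image of $J$, hence irreducible. It is finite over $T$, so its diagonal is a closed subset of full dimension. The diagonal is therefore all of $T\times_AT$, as a set. This means that $T\to A$ is injective, so the fibres of $p$ are those of $I\to T$. This proves c).

Only the smoothness in b) remains. In characteristic zero it is generic smoothness ([H], III.10.7) for the surjection $p$, and the proof is complete. The following argument works in every characteristic.

Write $\partial_jf$ for the partial derivatives of $f$; their span does not depend on the coordinates. Call a subspace $U\subset V$, of any dimension, *critical* for $f$ if $f|_U=0$ and some hyperplane $H\subset\operatorname{Sym}^{\mathbf d}U^*$ contains all the products
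$$x\cdot(\partial_jf)|_U\qquad(x\in U^*,\ 0\le j\le n).$$

**Lemma 2.7.**— *A general $f$ has no critical subspace.*

Suppose $f$ has one. Take a minimal critical subspace $U$, of dimension $h$, with hyperplane $H$. Then the pairing
$$U^*\times\operatorname{Sym}^{\mathbf d-1}U^*\longrightarrow(\operatorname{Sym}^{\mathbf d}U^*)/H\simeq k,\qquad(x,g)\longmapsto xg,$$
has rank $h$. Otherwise $H$ would contain $x\cdot\operatorname{Sym}^{\mathbf d-1}U^*$ for some $x\ne0$. This subspace is the kernel of restriction to $U'=\ker x$. The image of $H$ in $\operatorname{Sym}^{\mathbf d}U'^*$ would then be a hyperplane making $U'$ critical, contrary to minimality.

For each $h$, the pairs $(U,H)$ whose pairing has rank $h$ form an open subset of a variety of dimension $h(n+1-h)+e_h-1$. Fix such a pair, and coordinates in which $U=\{x_h=\dots=x_n=0\}$. Write any $f\in A$ as
$$f\equiv f|_U+\sum_{j=h}^n x_jg_j\pmod{(x_h,\dots,x_n)^2},$$
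where $f|_U$ and the $g_j=(\partial_jf)|_U$ involve only $x_0,\dots,x_{h-1}$. If $U$ is critical for $f$ with hyperplane $H$, the $e_h$ coefficients of $f|_U$ vanish. In addition, each $g_j$ satisfies the $h$ independent linear conditions $U^*g_j\subset H$.

These groups of conditions involve disjoint sets of coefficients of $f$, so they have total rank $e_h+h(n+1-h)$. The triples $(U,H,f)$ thus form a variety of dimension at most $N-1$, which cannot dominate $A$. ∎

Now let $f$ have no critical subspace, and let $W=\{x_{r+1}=\dots=x_n=0\}$ be a point of $F_r(X_f)$. The graphs $x_j=u_j$, for $j>r$ and $u_j\in W^*$, form a chart of $G$ around $W$. In this chart, $F_r(X_f)$ is defined by the $e$ coefficients of $f(x_0,\dots,x_r,u_{r+1},\dots,u_n)$. The differential of these equations at the origin is
$$(u_j)\longmapsto\sum_{j>r}u_j\,(\partial_jf)|_W\ \in\ \operatorname{Sym}^{\mathbf d}W^*.$$
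It is surjective, because $(\partial_jf)|_W=0$ for $j\le r$ and $W$ is not critical. By the Jacobian criterion, $F_r(X_f)$ is smooth of dimension $\gamma-e=\delta$ at $W$. This completes the proof of Theorem 2.1. ∎

**Remarks 2.8.** 1) For lines on cubic surfaces, $\varphi(0)=\varphi(1)=\varphi(2)=0$. The loci of skew, incident and equal pairs all have dimension $N$. By (2.5), this alone shows that every cubic surface contains a line, without examining any particular surface.

2) For lines on quadric surfaces, $\varphi(0)=\varphi(1)=0$ and $\varphi(2)=1$. The two components of $J$ correspond to pairs in the same ruling and pairs in opposite rulings. This shows why c) needs a strict inequality.

## 3. Cohomology groups

In this section $k=\mathbf C$. The next statement is th. 3.4 of [DM] when $F_r(X)$ is smooth of dimension $\delta$ and the coefficients are rational. The proof there uses a Koszul complex, Bott's theorem and a plethysm estimate. The general statement is th. 1.1 of [Di], whose proof adapts a method of Sommese [S] and Tu [T]. I keep their auxiliary variety and their use of the Leray spectral sequence. The only change is that Lemma 2.2 replaces the apolarity argument and the stratification of tensors by rank.

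**Theorem 3.1** ([DM], [Di]).— *For every $f\in A$, the restriction map*
$$H^i(G,\mathbf Z)\longrightarrow H^i(F_r(X_f),\mathbf Z)$$
*is an isomorphism if $i<\delta_-$ and an injection if $i=\delta_-$.*

The proof uses Artin's vanishing theorem: *a constructible sheaf on a complex affine variety $Z$ has no cohomology in degrees greater than $\dim Z$* ([L], th. 3.1.13).

We may assume $\delta_-\ge0$. Put $F=F_r(X_f)$ and
$$Y=\{(W,\ell)\in G\times A^*\mid \ell(A_W)=0,\ \ell(f)=1\}.$$
The first projection makes $Y$ a bundle of affine spaces over $G\setminus F$, so $Y$ and $G\setminus F$ have the same cohomology. The second projection $\pi:Y\to A^*$ is proper.

The fibre of $Y\times_{A^*}Y$ over $(W,W')\in\Sigma_h$ consists of the linear forms that vanish on $A_W+A_{W'}=A_{W\cap W'}$ and take the value $1$ at $f$. It is empty for $h=0$, and has dimension at most $e_h-1$ otherwise. Lemmas 2.2 and 2.3 give
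$$\dim(Y\times_{A^*}Y)<2\gamma-\delta_-.\tag{3.2}$$

The sheaf $R^b\pi_*\mathbf Z$ is constructible, with stalk $H^b(\pi^{-1}(\ell),\mathbf Z)$ at $\ell$. It is therefore supported on the closed subset $Z_b$ of the affine space $A^*$ over which the fibres of $\pi$ have dimension at least $b/2$. The fibres of $Y\times_{A^*}Y$ over $Z_b$ have dimension at least $b$. So (3.2) gives $\dim Z_b+b<2\gamma-\delta_-$ whenever $Z_b$ is nonempty. By Artin's theorem,
$$H^a(A^*,R^b\pi_*\mathbf Z)=0\qquad\text{for }a+b\ge2\gamma-\delta_-.$$

Lefschetz duality and the Leray spectral sequence of $\pi$ now give
$$H_i(G,F;\mathbf Z)\simeq H^{2\gamma-i}(G\setminus F,\mathbf Z)\simeq H^{2\gamma-i}(Y,\mathbf Z)=0\qquad\text{for }i\le\delta_-.$$
By universal coefficients, $H^i(G,F;\mathbf Z)=0$ in the same range. The long exact sequence of the pair $(G,F)$ proves the theorem. ∎
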